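# Cells and Hecke Algebra Quotients for Amalgams of Coxeter Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a van Kampen theorem for Kazhdan–Lusztig cells. When a Coxeter group is an amalgam of two parabolic subgroups, we compute its **a**-function, one-sided cells, distinguished involutions and asymptotic ring from those of the factors. This reduces Lusztig's conjecture that every two-sided cell meets a finite parabolic subgroup to Coxeter graphs with no infinite bond, and proves it for all groups of FC type. For these groups, the quotients of the Hecke algebra defined by the **a**-function are presented by relations in finite parabolic subgroups.

## Introduction

A generalized Temperley–Lieb algebra is obtained from a Hecke algebra by imposing relations in finite parabolic subgroups of rank two. Green and Losonczy [11] showed that it always has an IC basis, and asked when this basis is a projection of the Kazhdan–Lusztig basis. The difficulty, visible already in type $D_4$, is that the defining ideal need not be spanned by Kazhdan–Lusztig basis elements. They later showed that it is so spanned exactly when the fully commutative elements are closed upwards in the two-sided cell preorder [12, Theorem 2.2.3].

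There is a natural series of quotients free of this difficulty: one factors out the basis elements $C'_w$ for which Lusztig's function $\mathbf a(w)$ is at least $k$. The drawback is that $\mathbf a$ is defined by a maximum over the whole group. One would like to read it from a reduced word, and to present these quotients by local relations. Behind both problems lies the following conjecture.

**Conjecture** (Lusztig [15, §13.12]). *In a Coxeter group of finite rank, every two-sided cell meets a finite parabolic subgroup.*

Lusztig [14] proved this for affine Weyl groups. The cells have also been determined for complete Coxeter graphs by Xie [18] and for hyperbolic groups of rank three by Gao and Xie [7], and the conjecture holds in those cases. For right-angled groups see Belolipetsky [2] and [18, Appendix]. Belolipetsky and Gunnells [3] conjecture further that all distinguished involutions arise recursively from those of finite parabolic subgroups.

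The explicit descriptions in [2, 7, 18] depend on the parabolic subgroups being of a very restricted kind. In this paper we treat an amalgam of two *arbitrary* Coxeter groups over a parabolic subgroup. The central result, Theorem 3.3, is a multiplication rule for Lusztig's asymptotic ring of such an amalgam. From it we deduce the following for every Coxeter group of finite rank (Theorem 4.2).

- The number $\mathbf a(w)$ is the largest value of $\mathbf a$ on a factor of $w$ whose support contains no infinite bond.
- Every distinguished involution is a reduced product $zdz^{-1}$, where $d$ is a distinguished involution with the same $\mathbf a$-value whose support contains no infinite bond.

Lusztig's conjecture follows for a large new class of groups. It includes those of FC type, which are built from finite Coxeter groups by repeated amalgamation, with no restriction on the finite pieces. We do not prove the conjecture in full: our method gives nothing new for graphs whose bonds are all finite.

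The proof replaces Kazhdan–Lusztig polynomials by a lattice that is compatible both with the asymptotic ring and with projection to parabolic subalgebras. Splitting a product into its projection and a centred part is a device from free probability; it is used for right-angled Hecke operator algebras in [4]. The resulting rule has the shape of Wang's fusion rule for free products [17]. T. Xu [19] found rules of this kind for the cell of $\mathbf a$-value 1.

## 1. Cells and the asymptotic ring

Let $X$ be a Coxeter graph with finite vertex set $S$, and let $W$ be its Coxeter group, with length function $\ell$ and identity $e$. Put $\mathcal A=\mathbb Z[v,v^{-1}]$ and $\mathcal A^-=\mathbb Z[v^{-1}]$. The Hecke algebra $\mathcal H$ has an $\mathcal A$-basis $\{\widetilde T_w\}$, with
$$
\widetilde T_x\widetilde T_y=\widetilde T_{xy}\ \text{ if }\ell(xy)=\ell(x)+\ell(y),\qquad
\widetilde T_s^2=1+(v-v^{-1})\widetilde T_s\ \text{ for }s\in S.
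$$
The Kazhdan–Lusztig basis [13] consists of the bar-invariant elements
$$
C'_w\in \widetilde T_w+\sum_{y<w}v^{-1}\mathcal A^-\,\widetilde T_y .
$$
The two bases span the same $\mathcal A^-$-lattice $\mathcal L$. For $I\subseteq S$, we write $W_I$ and $\mathcal H_I$ for the parabolic subgroup and subalgebra.

**Definition 1.1.** A product in $W$ is *reduced* if the lengths add. If $w=xyz$ is reduced, then $y$ is a *factor* of $w$. It is a *prefix* if $x=e$, and a *suffix* if $z=e$.

Each $w$ is uniquely a reduced product $w'b$ with $w'\in W_I$ and $b$ shortest in $W_Iw$. We call $w'$ the *$I$-prefix* of $w$. The *$I$-suffix* is defined symmetrically.

We use the usual preorders $\le_L,\le_R,\le_{LR}$, with equivalence relations $\sim_L,\sim_R,\sim_{LR}$. Thus $w\le_{LR}y$ if $y$ is a factor of $w$, and $w\le_R y$ if $y$ is a prefix of $w$.

Write $C'_xC'_y=\sum_z h_{x,y,z}C'_z$. Then $\mathbf a(z)$ is the least $n$ such that $h_{x,y,z}\in v^n\mathcal A^-$ for all $x,y$. Let $\gamma_{x,y,z^{-1}}$ be the coefficient of $v^{\mathbf a(z)}$ in $h_{x,y,z}$. The *asymptotic ring* $\mathcal H^\infty$ has a $\mathbb Z$-basis $\{\mathbf t_w:w\in W\}$, with
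$$
\mathbf t_x\mathbf t_y=\sum_z\gamma_{x,y,z^{-1}}\,\mathbf t_z .
$$
Let $\mathcal D$ be the set of distinguished involutions [15, §14.1].

**Theorem 1.2** (Lusztig, Elias–Williamson, Chen–Hu).

(i) *The function $\mathbf a$ is bounded, and $\mathbf a(w)=\mathbf a(w^{-1})$.*

(ii) *If $x\le_{LR}y$, then $\mathbf a(x)\ge\mathbf a(y)$, and equality implies $x\sim_{LR}y$. The same holds with $R$ in place of $LR$.*

(iii) *The $\mathbf a$-function of $W_I$ is the restriction of that of $W$.*

(iv) *We have $\mathbf t_x\mathbf t_y\neq0$ if and only if $x\sim_L y^{-1}$. If $\mathbf t_z$ occurs in this product, then $z\sim_Rx$ and $z\sim_Ly$.*

(v) *The right cell of $w$ contains a unique element $d_w\in\mathcal D$. We have $\mathbf t_{d_w}\mathbf t_w=\mathbf t_w$, and $\mathbf t_{d_w}$ occurs in $\mathbf t_w\mathbf t_{w^{-1}}$.*

*Proof.* Boundedness is [5, Theorem 1.3]. Given this and the positivity proved in [6], properties P1–P15 of [15, §14.2] hold by [15, Chapter 15]. The remaining assertions are among these properties and their consequences in [15, Chapter 18]. ∎

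By (iii), the asymptotic ring of $W_I$ is the subring spanned by the $\mathbf t_w$ with $w\in W_I$. It follows from (iv) that two elements of $W_I$ are right equivalent in $W_I$ if and only if they are so in $W$. Also, if $w\in W_I$, then $d_w\in W_I$, and it is the same whether computed in $W_I$ or in $W$.

## 2. The lattice of products

In this section the graph $X$ is arbitrary.

**Definition 2.1.** Let
$$
\Lambda=\bigoplus_{w\in W}v^{\mathbf a(w)}\mathcal A^-\,C'_w .
$$
Let $\pi:\Lambda\to\mathcal H^\infty$ be the additive map with kernel $v^{-1}\Lambda$ that sends $v^{\mathbf a(w)}C'_w$ to $\mathbf t_w$. The corresponding lattice for $W_I$ is denoted by $\Lambda_I$. By Theorem 1.2(iii), $\Lambda_I=\Lambda\cap\mathcal H_I$.

The key observation is that $\Lambda$ can be described using only the standard basis.

**Lemma 2.2.** *The lattice $\Lambda$ is the $\mathcal A^-$-span of the products $\widetilde T_x\widetilde T_y$ for $x,y\in W$. Moreover, $\pi(\widetilde T_x\widetilde T_y)=\mathbf t_x\mathbf t_y$.*

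*Proof.* Let $\Lambda'$ be the span in question. It is also the span of the products $C'_xC'_y$, so $\Lambda'\subseteq\Lambda$ by the definition of $\mathbf a$. Since $\widetilde T_w\equiv C'_w$ modulo $v^{-1}\mathcal L$, we have
$$
\widetilde T_x\widetilde T_y-C'_xC'_y\in v^{-1}\Lambda'.
$$
This gives the formula for $\pi$.

By Theorem 1.2(v), $\pi(\Lambda')$ contains every $\mathbf t_w$. Hence $\Lambda=\Lambda'+v^{-1}\Lambda$, and by iteration $\Lambda=\Lambda'+v^{-N}\Lambda$ for every $N\geq0$. If $N$ is an upper bound for $\mathbf a$, then $v^{-N}\Lambda\subseteq\mathcal L\subseteq\Lambda'$. ∎

Let $E_I:\mathcal H\to\mathcal H_I$ be the $\mathcal A$-linear map that fixes $\widetilde T_w$ for $w\in W_I$ and kills it otherwise. Its kernel is stable under multiplication by $\mathcal H_I$ on either side, so $E_I$ is a map of $\mathcal H_I$-bimodules.

**Lemma 2.3.** *Let $I\subseteq S$.*

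(i) *Let $x=x'b$ and $y=b'y'$, where $x'$ is the $I$-prefix of $x$ and $y'$ is the $I$-suffix of $y$. Then*
$$
E_I(\widetilde T_x\widetilde T_y)=\delta_{bb',e}\,\widetilde T_{x'}\widetilde T_{y'} .
$$

(ii) *We have $E_I(\Lambda)\subseteq\Lambda_I$.*

(iii) *If $u$ is shortest in $uW_I$ and $u'$ is shortest in $W_Iu'$, then $\widetilde T_u\Lambda_I\widetilde T_{u'}\subseteq\Lambda$.*

*Proof.* Let $\tau(h)$ be the coefficient of $\widetilde T_e$ in $h$. Recall that $\tau(\widetilde T_w\widetilde T_{w'})=\delta_{ww',e}$. For $g\in W_I$, the coefficient of $\widetilde T_g$ in $\widetilde T_b\widetilde T_{b'}$ is therefore
$$
\tau(\widetilde T_{g^{-1}}\widetilde T_b\widetilde T_{b'})=\tau(\widetilde T_{g^{-1}b}\widetilde T_{b'})=\delta_{g^{-1}b,\,b'^{-1}} .
$$
Both $b$ and $b'^{-1}$ are shortest in their cosets $W_Ib$ and $W_Ib'^{-1}$. So the coefficient vanishes unless $g=e$ and $bb'=e$. Thus $E_I(\widetilde T_b\widetilde T_{b'})=\delta_{bb',e}$, and (i) follows from the bimodule property.

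Part (ii) follows from (i) and Lemma 2.2, applied to $W$ and to $W_I$. Part (iii) follows from Lemma 2.2, because
$$
\widetilde T_u(\widetilde T_p\widetilde T_q)\widetilde T_{u'}=\widetilde T_{up}\widetilde T_{qu'}\qquad(p,q\in W_I).\qquad\blacksquare
$$

We need two known facts, which go back to Barbasch and Vogan [1]; see also Geck [8]. They follow quickly from Lemma 2.3.

**Corollary 2.4.**

(i) *If $x\sim_Ry$, then the $I$-prefixes of $x$ and $y$ are right equivalent.*

(ii) *If $u$ is shortest in $uW_I$, and $p,q\in W_I$ satisfy $p\sim_Rq$, then $up\sim_Ruq$.*

*Proof.* By Theorem 1.2(iv) and Lemma 2.2, $x\sim_Ry$ if and only if $\widetilde T_{x^{-1}}\widetilde T_y\notin v^{-1}\Lambda$.

For (i), write $x=x'b$ and $y=y'c$, where $x'$ and $y'$ are the $I$-prefixes. If $x'\not\sim_Ry'$, then Lemma 2.3(iii) gives
$$
\widetilde T_{x^{-1}}\widetilde T_y=\widetilde T_{b^{-1}}(\widetilde T_{x'^{-1}}\widetilde T_{y'})\widetilde T_c\in v^{-1}\Lambda .
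$$

For (ii), Lemma 2.3(i) gives
$$
E_I(\widetilde T_{(up)^{-1}}\widetilde T_{uq})=\widetilde T_{p^{-1}}\widetilde T_q\notin v^{-1}\Lambda_I ,
$$
and we apply Lemma 2.3(ii). ∎

## 3. Amalgams

**Definition 3.1.** A *splitting* of $X$ is an expression $S=S_1\cup S_2$, with $S_1,S_2$ proper subsets, such that every vertex of $S_1\setminus S_2$ is joined to every vertex of $S_2\setminus S_1$ by an infinite bond.

We fix a splitting throughout §3. Put $S_0=S_1\cap S_2$, and write $W_i$, $\Lambda_i$ for $W_{S_i}$, $\Lambda_{S_i}$. The Coxeter presentation shows that $W=W_1*_{W_0}W_2$. We write $p_\circ$ for the $S_0$-prefix of an element $p$, and $p^\circ$ for its $S_0$-suffix.

The group $W$ acts on the Bass–Serre tree $\mathcal T$ of the amalgam [16, §I.4]. Its vertices are the cosets $wW_1$ and $wW_2$, and each coset $wW_0$ is an edge joining $wW_1$ to $wW_2$.

**Lemma 3.2.** *Let $i\in\{1,2\}$ and $g\in W_i\setminus W_0$. Let $u$ be shortest in $uW_i$, and let $u'$ be shortest in $W_iu'$.*

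(i) *The product $ugu'$ is reduced.*

(ii) *The element $ugu^{-1}$ determines $i$, $u$ and $g$.*

*Proof.* Let $o$ be the vertex $W_i$ of $\mathcal T$; its stabilizer is $W_i$. Let $\mathcal C$ be the component of $\mathcal T\setminus\{o\}$ containing the other end of the edge $W_0$. Since $g$ fixes $o$ and moves this edge, $\mathcal C\cap g\mathcal C=\emptyset$.

For $w\in W$, let $N(w)$ be the set of reflections $r$ with $\ell(rw)<\ell(w)$. A product $xy$ is reduced if and only if $N(x^{-1})\cap N(y)=\emptyset$, and in that case $N(xy)=N(x)\cup xN(y)x^{-1}$.

Suppose that $z$ is shortest in $W_iz$, so that $N(z)\cap W_i=\emptyset$. We claim:

$(*)$ each element of $N(z)$ fixes a vertex of $\mathcal T$, and all its fixed vertices lie in $\mathcal C$; moreover, the edge $zW_0$ has an end in $\mathcal C$.

This is clear if $z=e$. Otherwise take a reduced expression $z=s_1\cdots s_n$, put $z_j=s_1\cdots s_j$, and choose $l_j\in\{1,2\}$ with $s_j\in S_{l_j}$. The elements of $N(z)$ are $r_j=z_{j-1}s_jz_{j-1}^{-1}$, and $r_j$ fixes the vertex
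$$
o_j=z_{j-1}W_{l_j}=z_jW_{l_j}.
$$
Since $r_j\notin W_i$, it does not fix $o$, so $o_j\ne o$. The vertex $o_1$ is an end of the edge $W_0$, so it lies in $\mathcal C$. Both $o_j$ and $o_{j+1}$ are ends of the edge $z_jW_0$, so by induction every $o_j$ lies in $\mathcal C$. The fixed vertices of $r_j$ form a subtree that contains $o_j$ and avoids $o$, so they all lie in $\mathcal C$. Finally, $o_n$ is an end of $zW_0$. This proves $(*)$.

The product $gu'$ is reduced, so $N(gu')=N(g)\cup gN(u')g^{-1}$. The set $N(g)$ lies in $W_i$, so it is disjoint from $N(u^{-1})$. By $(*)$, the elements of $N(u^{-1})$ have nonempty fixed sets inside $\mathcal C$, while those of $gN(u')g^{-1}$ have nonempty fixed sets inside $g\mathcal C$. Hence $N(u^{-1})\cap N(gu')=\emptyset$, which proves (i).

Applying $(*)$ to $z=u^{-1}$ shows that the edge $W_0$ has an end in $u\mathcal C$. The element $ugu^{-1}$ fixes $uo$ and fixes no vertex of $u\mathcal C$. Thus $uo=uW_i$ is its unique fixed vertex nearest to the edge $W_0$. This determines $i$ and $u$, and hence $g$. ∎

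For $k\ge0$, put $\mathbf t^{(k)}_w=\mathbf t_w$ if $\mathbf a(w)=k$, and $\mathbf t^{(k)}_w=0$ otherwise. We can now prove the multiplication rule.

**Theorem 3.3.** *Let $x,y\in W$, let $k=\mathbf a(x)$, and let $i\in\{1,2\}$. Write*
$$
x=up,\qquad p=p_\circ b,\qquad y=qu',\qquad q=b'q^\circ,
$$
*where $p$ is the $S_i$-suffix of $x$ and $q$ is the $S_i$-prefix of $y$. Then*
$$
\mathbf t_x\mathbf t_y=
\sum_{\substack{g\in W_i\setminus W_0\\ \mathbf a(g)=k}}\gamma_{p,q,g^{-1}}\,\mathbf t^{(k)}_{ugu'}
\;+\;\delta_{bb',e}\;\mathbf t^{(k)}_{up_\circ}\,\mathbf t^{(k)}_{q^\circ u'} .
$$

*Proof.* Put $j=\mathbf a(p)$. Since $p$ is a factor of $x$, we have $j\le k$. By Theorem 1.2(iv), every $g$ with $\gamma_{p,q,g^{-1}}\neq0$ has $\mathbf a(g)=j$. Set
$$
h=v^j\sum_{g\in W_i}\gamma_{p,q,g^{-1}}\,C'_g .
$$
By Lemma 2.2, $h\equiv\widetilde T_p\widetilde T_q$ modulo $v^{-1}\Lambda_i$.

Write $h=E(h)+h'$, where $E=E_{S_0}$. Parts (i) and (ii) of Lemma 2.3 give
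$$
E(h)\equiv\delta_{bb',e}\,\widetilde T_{p_\circ}\widetilde T_{q^\circ}\pmod{v^{-1}\Lambda_0}.
$$
Since $\Lambda_0\subseteq\Lambda_i$, Lemma 2.3(iii) now yields
$$
\widetilde T_x\widetilde T_y\equiv
\widetilde T_u\,h'\,\widetilde T_{u'}+\delta_{bb',e}\,\widetilde T_{up_\circ}\widetilde T_{q^\circ u'}
\pmod{v^{-1}\Lambda}. \tag{1}
$$
In particular, $\widetilde T_uh'\widetilde T_{u'}\in\Lambda$.

The element $h'$ is a linear combination of the $\widetilde T_g$ with $g\in W_i\setminus W_0$. The coefficient of $\widetilde T_g$ lies in $v^j\gamma_{p,q,g^{-1}}+v^{j-1}\mathcal A^-$. For each such $g$, Lemma 3.2(i) gives $\widetilde T_u\widetilde T_g\widetilde T_{u'}=\widetilde T_{ugu'}$. Therefore
$$
\widetilde T_u\,h'\,\widetilde T_{u'}\equiv
v^j\sum_{g\in W_i\setminus W_0}\gamma_{p,q,g^{-1}}\,C'_{ugu'}
\pmod{v^{j-1}\mathcal L}. \tag{2}
$$

Let $\pi_k$ be $\pi$ followed by the projection $\mathbf t_w\mapsto\mathbf t^{(k)}_w$. Thus $\pi_k$ records the coefficient of $v^kC'_w$ for each $w$ with $\mathbf a(w)=k$. We apply $\pi_k$ to (1).

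By Lemma 2.2 and Theorem 1.2(iv), the left side gives $\mathbf t_x\mathbf t_y$, and the last term gives $\delta_{bb',e}\mathbf t^{(k)}_{up_\circ}\mathbf t^{(k)}_{q^\circ u'}$. By (2), the remaining term gives zero if $j<k$, and gives
$$
\sum_{g\in W_i\setminus W_0}\gamma_{p,q,g^{-1}}\,\mathbf t^{(k)}_{ugu'}
$$
if $j=k$. In both cases this is the sum in the statement. ∎

If $w\notin W_0$, then for some $i$ the $S_i$-suffix of $w$ is not in $W_0$. Indeed, the shortest element of $wW_0$ has a right descent in some $S_i$, so it is not shortest in $wW_i$. Consequently, unless $x,y\in W_0$, we can choose $i$ in Theorem 3.3 so that the last term vanishes or involves shorter elements. The theorem therefore computes every product in $\mathcal H^\infty$ recursively.

**Corollary 3.4.** *Let $w=up$, where $p$ is the $S_i$-suffix of $w$. Then*
$$
\mathbf a(w)=\max\{\mathbf a(p),\,\mathbf a(up_\circ)\}.
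$$
*Consequently, every $w\in W$ has a factor $y\in W_1\cup W_2$ with $\mathbf a(y)=\mathbf a(w)$.*

*Proof.* Both $p$ and $up_\circ$ are factors of $w$, so their $\mathbf a$-values are at most $k=\mathbf a(w)$. If both were less than $k$, Theorem 3.3 would give $\mathbf t_w\mathbf t_{w^{-1}}=0$, contrary to Theorem 1.2(v).

The second assertion is trivial for $w\in W_0$. Otherwise choose $i$ with $p\notin W_0$. Then $up_\circ$ is shorter than $w$, and we use induction on length. ∎

We turn to the right cells. The left cells are their inverses.

**Definition 3.5.** A triple $(i,u,d)$ is *admissible* if $i\in\{1,2\}$, the element $u$ is shortest in $uW_i$, the element $d$ lies in $\mathcal D\cap W_i$, and
$$
\mathbf a(ud_\circ)<\mathbf a(d).
$$

The inequality forces $d\notin W_0$. It can be tested using Corollary 3.4.

**Theorem 3.6.**

(i) *The map $(i,u,d)\mapsto udu^{-1}$ is a bijection from the admissible triples to $\mathcal D\setminus W_0$. The product $udu^{-1}$ is reduced, and $\mathbf a(udu^{-1})=\mathbf a(d)$.*

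(ii) *Let $w\in W$, and let $w'$ be a shortest prefix of $w$ with $\mathbf a(w')=\mathbf a(w)$. If $w'\in W_0$, then $d_w=d_{w'}\in W_0$. Otherwise write $w'=up$, where $p\notin W_0$ is the $S_i$-suffix of $w'$ for a suitable $i$. Then $(i,u,d_p)$ is admissible, and*
$$
d_w=u\,d_p\,u^{-1}.
$$

*Proof.* Let $(i,u,d)$ be admissible, and put $k=\mathbf a(d)$. By Corollary 3.4, $\mathbf a(ud)=k$. Apply Theorem 3.3 to $x=ud$ and $y=du^{-1}$. We have $\mathbf t_d\mathbf t_d=\mathbf t_d$ and $\mathbf t^{(k)}_{ud_\circ}=0$, so
$$
\mathbf t_{ud}\,\mathbf t_{(ud)^{-1}}=\mathbf t^{(k)}_{udu^{-1}} .
$$
By Theorem 1.2(v), it follows that
$$
d_{ud}=udu^{-1}. \tag{3}
$$
Thus $udu^{-1}$ is a distinguished involution with $\mathbf a$-value $k$. By Lemma 3.2, the product is reduced, so it does not lie in $W_0$, and it determines the triple.

Next we prove (ii). Put $k=\mathbf a(w)$. By Theorem 1.2(ii), $w\sim_Rw'$, which settles the case $w'\in W_0$. In the other case $up_\circ$ is a shorter prefix of $w$, so $\mathbf a(up_\circ)<k$. Corollary 3.4 then gives $\mathbf a(p)=k$.

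Let $d=d_p$. By Corollary 2.4(i), $d_\circ\sim_Rp_\circ$. By Corollary 2.4(ii), applied with $I=S_i$,
$$
ud_\circ\sim_Rup_\circ\qquad\text{and}\qquad ud\sim_Rup .
$$
The first relation gives $\mathbf a(ud_\circ)<k=\mathbf a(d)$, so $(i,u,d)$ is admissible. The second, together with (3), gives $d_w=udu^{-1}$.

Surjectivity in (i) follows by applying (ii) to $w\in\mathcal D\setminus W_0$. ∎

Since $x\sim_Ry$ if and only if $d_x=d_y$, Theorem 3.6 determines the partition of $W$ into right cells from the corresponding data for $W_1$ and $W_2$.

## 4. Lusztig's conjecture and the FC case

We return to an arbitrary Coxeter graph $X$.

**Definition 4.1.** A subset $I\subseteq S$ is *2-spherical* if no two of its vertices are joined by an infinite bond. An element of $W$ is *2-spherical* if it lies in $W_I$ for some such $I$. The graph $X$ is of *FC type* if $W_I$ is finite for every 2-spherical $I$.

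The letters FC here stand for "flag complex", and do not refer to full commutativity.

**Theorem 4.2.** *Let $W$ be any Coxeter group of finite rank.*

(i) *For every $w\in W$,*
$$
\mathbf a(w)=\max\{\mathbf a(y): y\text{ is a 2-spherical factor of }w\},
$$
*and $w\sim_{LR}y$ for every $y$ attaining the maximum.*

(ii) *Every distinguished involution of $W$ is a reduced product $zdz^{-1}$, where $d$ is a 2-spherical distinguished involution with the same $\mathbf a$-value.*

*Proof.* We use induction on $|S|$. There is nothing to prove if $S$ is 2-spherical. Otherwise let $s,t$ be joined by an infinite bond. Then $S_1=S\setminus\{t\}$ and $S_2=S\setminus\{s\}$ form a splitting.

By Corollary 3.4, $w$ has a factor in $W_1$ or $W_2$ with the same $\mathbf a$-value. By induction, that factor has a 2-spherical factor with the same $\mathbf a$-value. No factor of $w$ has larger $\mathbf a$-value, and a factor with equal value lies in the two-sided cell of $w$, by Theorem 1.2(ii). This proves (i).

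Part (ii) follows in the same way from Theorem 3.6(i). ∎

**Corollary 4.3.** *Lusztig's conjecture holds for $X$ provided that it holds for every connected full subgraph of $X$ with no infinite bond. In particular, it holds in each of the following cases:*

(i) *$X$ is of FC type;*

(ii) *among any four vertices of $X$, some two are joined by an infinite bond;*

(iii) *more generally, every connected full subgraph with no infinite bond is of finite type, is of affine type, is complete, or has three vertices.*

*Proof.* By Theorem 4.2(i), each two-sided cell meets some $W_I$ with $I$ 2-spherical. The two-sided cells of $W_I$ are products of two-sided cells of its irreducible components. Elements equivalent in $W_I$ are equivalent in $W$. This proves the first assertion.

The conjecture is trivial for finite groups, which gives (i). For (ii) and (iii), we also use that it holds for affine graphs [14, Theorem 4.8], complete graphs [18] and graphs with three vertices [7]. ∎

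Finally we come back to quotients of the Hecke algebra. Let $\mathcal I_k$ be the span of the $C'_w$ with $\mathbf a(w)\ge k$; it is an ideal by Theorem 1.2(ii). Define
$$
F_k=\{y\in W: y\text{ is 2-spherical and }\mathbf a(y)\ge k\},
$$
and let $W^{(k)}$ be the set of elements of $W$ with no factor in $F_k$. If $X$ is of FC type, then $F_k$ is finite and is computed inside finite Coxeter groups.

The next result is an analogue of Graham's basis theorem [10, Theorem 6.2] and of [11, Theorem 2.3]. The set $W^{(k)}$ takes the place of the fully commutative elements.

**Theorem 4.4.** *Let $Q_k$ be the quotient of $\mathcal H$ by the ideal generated by $\{C'_y:y\in F_k\}$.*

(i) *This ideal equals $\mathcal I_k$.*

(ii) *The images of the $\widetilde T_w$, for $w\in W^{(k)}$, form an $\mathcal A$-basis of $Q_k$.*

(iii) *The associated IC basis consists of the images of the $C'_w$ for $w\in W^{(k)}$. Its structure constants lie in $\mathbb N[v,v^{-1}]$.*

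*Proof.* The ideal is contained in $\mathcal I_k$. Conversely, let $\mathbf a(w)\ge k$. By Theorem 4.2(i), $w$ is a reduced product $xyz$ with $y\in F_k$. The product $C'_xC'_yC'_z$ equals $C'_w$ plus a combination of elements $C'_{w'}$ with $\ell(w')<\ell(w)$. It lies in $\mathcal I_k$, so each such $w'$ has $\mathbf a(w')\ge k$. Induction on length proves (i).

By Theorem 4.2(i), $W^{(k)}=\{w:\mathbf a(w)<k\}$. Hence the images of the $C'_w$ for $w\in W^{(k)}$ form a basis of $Q_k$. We have
$$
\widetilde T_w\in C'_w+\sum_{y<w}v^{-1}\mathcal A^-\,C'_y .
$$
So the images of the $\widetilde T_w$ for $w\in W^{(k)}$ also form a basis. They span the same $\mathcal A^-$-lattice, and agree with the images of the $C'_w$ modulo $v^{-1}$ times that lattice.

The images of the $C'_w$ are bar-invariant, and a bar-invariant element of $v^{-1}$ times the lattice is zero. They therefore form the IC basis. Their structure constants are among the $h_{x,y,z}$, which lie in $\mathbb N[v,v^{-1}]$ by [6]. ∎

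**Remark 4.5.**

(1) For a small illustration, take $S=\{r,s,t\}$ with $m(r,s)=3$, $m(s,t)=\infty$ and $m(r,t)=2$. Then $F_3=\{rsr\}$, and $Q_3$ is the generalized Temperley–Lieb algebra. For a graph of FC type with larger finite parabolic subgroups, the $Q_k$ are higher analogues of that algebra. Each is defined by finitely many local relations, and each has the projection and positivity properties considered in [11, Remark 2.4].

(2) The only property of an amalgam used in Theorem 3.3 is Lemma 3.2(i), and it has no direct analogue when all bonds are finite. In type $\widetilde A_2$, take $I=\{s_1,s_2\}$ and $u=s_1s_2s_1s_0$. Then $u$ is shortest in $uW_I$, and $g=s_1s_2$ lies in no proper standard parabolic subgroup of $W_I$, yet $ugu^{-1}$ is not reduced. We do not know whether Theorem 4.2(i) remains true for all Coxeter groups when "2-spherical" is replaced by "lying in a finite standard parabolic subgroup". By Theorem 4.2, it is enough to decide this for connected graphs with no infinite bond.

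## References

1. D. Barbasch and D. Vogan, *Primitive ideals and orbital integrals in complex exceptional groups*, J. Algebra **80** (1983), 350–382.
2. M. Belolipetsky, *Cells and representations of right-angled Coxeter groups*, Selecta Math. **10** (2004), 325–339.
3. M. Belolipetsky and P. E. Gunnells, *Cells in Coxeter groups I*, J. Algebra **385** (2013), 134–144.
4. M. Caspers, M. Klisse and N. S. Larsen, *Graph product Khintchine inequalities and Hecke C\*-algebras*, J. Funct. Anal. **280** (2021).
5. X. Chen and H. Hu, *Boundedness of Lusztig's a-function for Coxeter groups of finite rank*, arXiv:2503.06432.
6. B. Elias and G. Williamson, *The Hodge theory of Soergel bimodules*, Ann. of Math. **180** (2014), 1089–1136.
7. J. Gao and X. Xie, *Conjectures P1–P15 for hyperbolic Coxeter groups of rank 3*, J. Algebra.
8. M. Geck, *On the induction of Kazhdan–Lusztig cells*, Bull. London Math. Soc. **35** (2003), 608–614.
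9. M. Geck and G. Pfeiffer, *Characters of finite Coxeter groups and Iwahori–Hecke algebras*, Oxford University Press, 2000 (for background on §§1–2).
10. J. J. Graham, *Modular representations of Hecke algebras and related algebras*, Ph.D. thesis, University of Sydney, 1995.
11. R. M. Green and J. Losonczy, *Canonical bases for Hecke algebra quotients*, Math. Res. Lett. **6** (1999), 213–222.
12. R. M. Green and J. Losonczy, *Fully commutative Kazhdan–Lusztig cells*, Ann. Inst. Fourier **51** (2001), 1025–1045.
13. D. Kazhdan and G. Lusztig, *Representations of Coxeter groups and Hecke algebras*, Invent. Math. **53** (1979), 165–184.
14. G. Lusztig, *Cells in affine Weyl groups IV*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. **36** (1989), 297–328.
15. G. Lusztig, *Hecke algebras with unequal parameters*, CRM Monograph Series 18, Amer. Math. Soc., 2003; revised version, arXiv:math/0208154.
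16. J.-P. Serre, *Trees*, Springer, 1980.
17. S. Wang, *Free products of compact quantum groups*, Comm. Math. Phys. **167** (1995), 671–692.
18. X. Xie, *Conjectures P1–P15 for Coxeter groups with complete graph*, Adv. Math. **379** (2021).
19. T. Xu, *On the subregular J-rings of Coxeter systems*, Algebr. Represent. Theory **22** (2019).
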